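\documentclass[onecolumn,11pt,journal,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbf{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Node}{\textnormal{\textsc{Node}}}
\newcommand{\Inp}{\textnormal{\textsc{Input}}}
\newcommand{\Rel}{\textnormal{\textsc{Release}}}
\newcommand{\Visit}{\textnormal{\textsc{Visit}}}

\begin{document}
\title{\Large A Short Proof of the Unicast Theorem\\ for Wireless Information Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the linear deterministic model of a wireless relay network, the value of a
cut is the rank of a matrix. Ebrahimi and Fragouli gave a path-augmenting
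algorithm for this model. They proved that it finds as many linearly independent
paths as the min-cut value, and that the nodes it marks in its last iteration
form a minimum cut. Their proof follows the ranks of a changing family of
matrices through six lemmas. The shorter known route to the min-max equality
relies on matroid intersection or partition.

We give a short self-contained proof of the whole theorem, over any finite
field. Every step of the algorithm replaces one vector of a basis. When the
search fails, each vector at a marked node either belongs to the starting basis
or is a combination of older vectors at marked nodes. A dimension count then
shows that the marked cut is tight. The argument needs no matroid theorem, no
submodularity and no shortest augmenting paths.
\end{abstract}

\section{Introduction}

Consider a directed graph whose edges each carry one symbol. The
Ford--Fulkerson algorithm \cite{FF} collects paths from a source $S$ to a
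destination $D$ until a search for one more path fails. Its correctness is easy
to see: the nodes reached by the failed search form a cut, and the paths already
found fill this cut exactly.

In a wireless network a transmission is heard at several places, and
simultaneous transmissions add up. The linear deterministic model of Avestimehr,
Diggavi and Tse \cite{ADT} captures both effects by making the received symbols
linear functions of the transmitted ones. The unicast capacity is then the least
rank of a transfer matrix across a cut. Disjoint paths no longer suffice to
achieve it, since two receivers may hear the same sum. The paths must be linearly
independent (LI).

Amaudruz and Fragouli \cite{AF} proposed to find such paths by a depth-first
search that rewires the existing paths as it goes. Ebrahimi and Fragouli
\cite{EF} modified this algorithm to handle all linear dependencies and all
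finite fields, and showed that a failed search again yields a minimum cut
\cite[Theorem~1]{EF}. The difficulty is that different branches of the search
see different rewirings. A channel that is useless in one branch may be useful
in another, and yet each node is explored only once. The proof in \cite{EF}
deals with this layer by layer, adding rows to and removing columns from a
sequence of transfer matrices while tracking their ranks.

In this paper we prove the same theorem with one short lemma and one induction.
We attach a vector to every channel input and to every channel output, so that
rows and columns are treated alike. We then show that, whatever rewirings take
place, all vectors at marked nodes lie in one subspace of known dimension.

We close with the relation to earlier work. Tabatabaei Yazdi and Savari
\cite{YS} derived the min-max equality from a two-dimensional Rado--Hall theorem
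and polymatroid intersection. The shortest earlier route known to us, and the
closest to ours, is that of Goemans, Iwata and Zenklusen \cite{GIZ}, who reduce
the problem to matroid intersection or matroid partition. To make that route
self-contained one must add a proof of the matroid algorithm. The usual proof
builds an exchange graph and shows that the exchanges along a \emph{shortest}
path can be made simultaneously \cite[Theorem~41.2]{Sch}; the push-relabel
alternative \cite{FM} maintains distance labels instead. We need neither device.
These approaches also lead to other algorithms, and so do not give the statement
about the search of \cite{EF}.

Several of our ingredients are borrowed. Encoding nonsingular submatrices as
bases is standard in the theory of linking systems \cite{Link}, on which
\cite{GIZ} is built. Obtaining a tight set as a set closed under exchanges is
classical in matroid partition \cite{Edm}. Ordering the inputs by their first
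visit appears in \cite[Lemma~3]{EF}, and our Lemma~\ref{lem} plays the role of
\cite[Lemmas~2 and~6]{EF}. Shi and Ramamoorthy \cite{SR}, who gave a faster
variant of the algorithm, observed that a rewiring within a layer leaves the
underlying linear relation unchanged. Our contribution is the single induction
over inputs and outputs together, which removes all the rank bookkeeping.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:alg} states the
algorithm, illustrates it, and proves the theorem and the running time.
Section~\ref{sec:concl} concludes.

\section{Model and Definitions}\label{sec:model}

\begin{definition}
\emph{(Layered Deterministic Network).} The nodes are divided into layers
$1,\dots,\Lambda$, with $S$ alone in the first layer and $D$ alone in the last.
A node has \emph{inputs}, on which it transmits, and \emph{outputs}, on which it
receives; $S$ has no outputs and $D$ has no inputs. Let $X$ and $Y$ be the sets
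of all inputs and all outputs. We call the elements of $X\cup Y$ \emph{ports},
and write $A(e)$ for the node of a port $e$. The transfer matrix $\T$ over
$\F_q$ has rows $X$ and columns $Y$. A pair $(x,y)$ with $\T(x,y)\neq0$ is a
\emph{channel}. Channels lead only from a layer to the next one, so $\T$ is block
diagonal. \hfill$\square$
\end{definition}

For a node or a set of nodes $W$, let $X_W$ and $Y_W$ be its inputs and outputs,
and let $Z_W=X_W\cup Y_W$. We write $\T(P,Q)$ for the submatrix with rows $P$
and columns $Q$.

\begin{definition}
\emph{(Cut and Cut-Value).} A cut is a set $W$ of nodes with $S\in W$ and
$D\notin W$. Its value, in symbols of $\F_q$, is
$c(W)=\operatorname{rank}\T(X_W,Y\setminus Y_W)$. The least value of a cut is
denoted by $\C$. \hfill$\square$
\end{definition}

\begin{definition}
\emph{(LI Paths).} An $S$--$D$ path is a sequence of channels from $S$ to $D$,
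each starting at the node where the previous one ends. A family of $K$ such
paths is LI if, between any two consecutive layers, the inputs and outputs of
its $K$ channels define a nonsingular $K\times K$ submatrix of $\T$.
\hfill$\square$
\end{definition}

We next describe such families in terms of vectors.

\begin{definition}
\emph{(Bases and Flows).} Attach to each input $x$ the row $\T(x,Y)$, and to
each output $y$ the unit vector of $\F_q^Y$ at coordinate $y$. Write $\spn{Z}$
for the span of the vectors of a set $Z$ of ports. A set $B$ of ports is a
\emph{basis} if its vectors, taken with multiplicity, form a basis of $\F_q^Y$.
We say that $B$ \emph{uses} the inputs $U_X=X\cap B$ and the outputs
$U_Y=Y\setminus B$. Its \emph{surplus} at a node $A$ is
\[
 s_B(A)=|B\cap Z_A|-|Y_A|=|U_X\cap X_A|-|U_Y\cap Y_A|.
\]
A \emph{$K$-flow} is a basis with surplus $K$ at $S$, $-K$ at $D$, and $0$
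elsewhere. \hfill$\square$
\end{definition}

For instance, $Y$ is a $0$-flow. Striking out the unit vectors of $B$ together
with their coordinates shows that
\begin{equation}\label{eq:basis}
 B\text{ is a basis}\iff \T(U_X,U_Y)\text{ is square and nonsingular}.
\end{equation}

\begin{definition}
\emph{(Support).} For a basis $B$ and a port $e\notin B$, let $L_B(e)$ be the
set of ports of $B$ that have a nonzero coefficient when $e$ is expanded in $B$.
We abbreviate $(B\cup\{e\})\setminus\{f\}$ to $B+e-f$. \hfill$\square$
\end{definition}

\section{The Unicast Algorithm}\label{sec:alg}

\subsection{Main idea}

During a search the algorithm holds $K$ complete paths and a partial path that
ends at some node $A$. Together they form a basis that is one port short at $A$.
The algorithm adds a port $e$ of $A$ to the basis and drops a port
$f\in L_B(e)$, which moves the shortage to $A(f)$. If the shortage reaches $D$,
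a path has been gained. If it never does, we will see that the marked nodes hold
no vector beyond what their share of the starting basis already spans.

\subsection{Algorithm Description}

Iteration $K+1$ starts from a $K$-flow $B_0$, with $B_0=Y$ for $K=0$. It unmarks
all nodes and calls $\Node(S,B_0)$. Within each of the following procedures the
calls may be made in any order. The basis is passed by value, so a rewiring is
undone when its call returns.

\medskip
\noindent\fbox{\parbox{0.97\linewidth}{
$\Node(A,B)$. If $A$ is marked, return. Mark $A$. If $A=D$, end the iteration
with result $B$. Otherwise call $\Rel(y,B)$ for each output
$y\notin B\cup B_0$ of $A$, and $\Inp(x,B)$ for each input $x\notin B$ of $A$.

\smallskip
$\Inp(x,B)$. For each channel $(x,y)$ with $y\in L_B(x)$, call
$\Node(A(y),B+x-y)$. If the present call is the first one started for $x$ in
this iteration, also call $\Rel(x,B)$.

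\smallskip
$\Rel(e,B)$. For each input $x\in L_B(e)$, call $\Node(A(x),B+e-x)$ if $A(x)$ is
unmarked, and $\Inp(x,B+e-x)$ otherwise.
}}
\medskip

The result of an iteration is the starting basis of the next. If the initial
call returns without reaching $D$, the iteration \emph{fails}. The algorithm
then stops and outputs the paths of $B_0$, as given by
Proposition~\ref{prop:paths} below.

This is the algorithm of \cite{EF} in our notation, with $\Node$ and $\Inp$ in
place of its functions $E_A$ and $E_x$. Indeed, by \eqref{eq:basis} and
Proposition~\ref{prop:exch} below, its three operations test membership in a
support. In the following table the used sets include the partial path.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
Operation in \cite{EF} & Matrix required to be nonsingular & Here\\\hline
advance along $(x,y)$ & $\T(U_X+x,\;U_Y+y)$ & $y\in L_B(x)$, in $\Inp(x,B)$\\
$L_x$-function frees $x'$ & $\T(U_X+x-x',\;U_Y)$ & $x'\in L_B(x)$, in $\Rel(x,B)$\\
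$\phi$-function at $y$ frees $x$ & $\T(U_X-x,\;U_Y-y)$ & $x\in L_B(y)$, in $\Rel(y,B)$\\\hline
\end{tabular}
\end{center}
No test depends on how the used inputs are matched to the used outputs, so we
postpone the matching to the end.

The text, pseudocode and proofs of \cite{EF} differ on three points of
bookkeeping, and on each we follow the version that its proofs analyze. A freed
input is explored whether or not it was explored before (proof of Lemma~2
there). The single run of the $L_x$-function belongs to the first exploration of
$x$ (Lemmas~2 and~3). The $\phi$-function is run at every newly marked node and
may free any used input of the layer, including the newest one (Lemma~6).

\subsection*{Three Propositions on Bases}

\begin{proposition}\label{prop:paths}
The ports used by a $K$-flow can be joined into $K$ LI paths.
\end{proposition}
\begin{IEEEproof}
By \eqref{eq:basis}, each diagonal block of $\T(U_X,U_Y)$ is square and
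nonsingular. The first has size $K$, and so have the others, because the relays
have surplus $0$. In each block, a nonzero term of the determinant matches the
used inputs to the used outputs along channels. At each relay, pair the used
outputs with the used inputs arbitrarily.
\end{IEEEproof}

\begin{proposition}\label{prop:exch}
Let $B$ be a basis, $e\notin B$ and $f\in B$. Then $B+e-f$ is a basis if and
only if $f\in L_B(e)$.
\end{proposition}
\begin{IEEEproof}
Both conditions say that $e\notin\spn{B-f}$.
\end{IEEEproof}

\begin{proposition}\label{prop:cut}
For every $K$-flow $B$ and every cut $W$,
\[
 c(W)-K=\dim\spn{Z_W}-\dim\spn{B\cap Z_W}\;\ge\;0 .
\]
\end{proposition}
\begin{IEEEproof}
Factoring out the unit vectors of $Y_W$ deletes their coordinates, so
$\dim\spn{Z_W}=|Y_W|+c(W)$. Summing the surplus over $W$ shows that the
independent set $B\cap Z_W$ has $|Y_W|+K$ elements.
\end{IEEEproof}

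\subsection{Examples}

\begin{example}\emph{A successful iteration.}
Take the binary network of \cite[Example~4]{EF}. Its nodes are
$S=\{x_1,x_2\}$, $A_i=\{y_i,x_{i+2}\}$ for $1\le i\le5$, and $D=\{y_6,y_7\}$.
The vectors of its inputs are
\[
 x_1=y_1+y_2,\quad x_2=y_3,\quad x_3=y_4,\quad x_4=x_5=y_4+y_5,\quad
 x_6=y_6,\quad x_7=y_7 .
\]
The path through $A_2$ and $A_4$ is the $1$-flow
$B_0=\{x_1,x_4,x_6,y_1,y_3,y_5,y_7\}$. The second iteration may proceed as
\[
 S\xrightarrow{+x_2-y_3}A_3\xrightarrow{+x_5-x_4}A_2\xrightarrow{+y_2-x_1}S
 \xrightarrow{+x_1-y_1}A_1\xrightarrow{+x_3-x_5}A_3\xrightarrow{+x_5-y_5}A_5
 \xrightarrow{+x_7-y_7}D .
\]
The second and fifth steps are $L_x$-functions, and the third is a
$\phi$-function. \hfill$\square$
\end{example}

\begin{example}\emph{A failed iteration.}
Now delete the channel $(x_7,y_7)$. The same search fails after marking the set
$W$ of all nodes except $A_4$ and $D$. The ports of $Z_W\setminus B_0$, in the
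order in which they are met and expanded in the basis of that moment, are
\[
 x_2=y_3,\qquad x_5=x_4,\qquad y_2=x_1+y_1,\qquad x_3=x_5+y_5,\qquad x_7=0 .
\]
Each right-hand side involves only ports of $B_0\cap Z_W$ and earlier ports of
the list. Hence $B_0\cap Z_W$ spans $Z_W$, and $c(W)=1$ by
Proposition~\ref{prop:cut}. The proof below shows that this always happens.
\hfill$\square$
\end{example}

\subsection{Main Result}

\begin{theorem}\label{thm}
In every layered linear deterministic network over $\F_q$, the unicast algorithm
stops and outputs $\C$ LI paths. The set $W$ of nodes that are marked when it
stops is a cut, and the number of paths equals
$c(W)=\operatorname{rank}\T(X_W,Y\setminus Y_W)$.
\end{theorem}

\begin{IEEEproof}
Each iteration is finite: a node is marked at most once, $\Rel$ is called at
most once per port, and every call to $\Inp$ comes from one of these events.

Let $\one_A$ be the indicator function of a node $A$. In every call, if $A$ is
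the node in question (the node of the port, for $\Inp$ and $\Rel$), then $B$ is
a basis with
\begin{equation}\label{eq:surplus}
 s_B=s_{B_0}+\one_S-\one_A .
\end{equation}
This is true of the initial call. It is preserved because an exchange $B+e-f$ is
made only with $A(e)=A$ and $f\in L_B(e)$, and leads to a call at $A(f)$. Thus
an iteration that reaches $D$ turns a $K$-flow into a $(K+1)$-flow. Since
$K\le\C$ by Proposition~\ref{prop:cut}, some iteration fails.

Consider this iteration, its starting $K$-flow $B_0$, and its final set $W$ of
marked nodes, which contains $S$ but not $D$. We claim that
\begin{equation}\label{eq:span}
 \spn{Z_W}=\spn{B_0\cap Z_W}.
\end{equation}
By a \emph{call for $e$} we mean $\Inp(e,\cdot)$ or $\Rel(e,\cdot)$. The
procedures add a port to a basis only in a call for that port. Therefore,
\begin{equation}\label{eq:old}
 \text{each port of the current basis lies in $B_0$ or has already had a call
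 started for it.}
\end{equation}

Let $e\in Z_W\setminus B_0$. There is a call for $e$: when $A(e)$ is marked,
either $e$ is in the current basis and \eqref{eq:old} applies, or $\Node$ makes
such a call. Let $B$ be the basis in the first call for $e$. That call either is
$\Rel(e,B)$ or invokes it, so Lemma~\ref{lem} below gives
$L_B(e)\subseteq Z_W$. By \eqref{eq:old}, $e$ is then a linear combination of
ports of $B_0\cap Z_W$ and of ports of $Z_W\setminus B_0$ whose first call
started earlier. Induction on the starting time of the first call yields
$e\in\spn{B_0\cap Z_W}$, which proves \eqref{eq:span}.

Proposition~\ref{prop:cut} now gives $c(W)=K$. As $K\le\C\le c(W)$, we have
$K=\C$, and Proposition~\ref{prop:paths} supplies the paths.
\end{IEEEproof}

\begin{lemma}\label{lem}
If a failed iteration calls $\Rel(e,B)$, then by its end every port of $L_B(e)$
belongs to a marked node.
\end{lemma}

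\begin{IEEEproof}
The iteration fails, so all its calls run to completion. For every input $x$ in
$R=L_B(e)\cup\{e\}$, the node $A(x)$ gets marked and $\Inp(x,B+e-x)$ is called.
For $x=e$ this is the call that invoked $\Rel(e,B)$. For $x\ne e$ it is made by
$\Rel(e,B)$, directly or through $\Node$.

Now let $y\in L_B(e)$ be an output. The vectors of $R$ satisfy a linear relation
with all coefficients nonzero, so some other member of $R$ is nonzero at
coordinate $y$. No other output is, so this member is an input $x$, and $(x,y)$
is a channel. Put $B'=B+e-x$. Since $B'+x-y=B+e-y$ is a basis,
Proposition~\ref{prop:exch} gives $y\in L_{B'}(x)$. Hence $\Inp(x,B')$ calls
$\Node$ at $A(y)$.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem} is needed only because the algorithm of \cite{EF} reaches
outputs along channels. If one is free to change the algorithm, a single
procedure can replace all three:
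\begin{quote}
$\Visit(A,B)$. Mark $A$. If $A=D$, end the iteration with result $B$. Otherwise,
for each port $e\notin B$ of $A$ and each $f\in L_B(e)$ in turn, call
$\Visit(A(f),B+e-f)$ if $A(f)$ is unmarked.
\end{quote}
Equation \eqref{eq:surplus} holds as before. To obtain \eqref{eq:span} in a
failed iteration, let $B_A$ be the basis with which $A\in W$ is visited, and put
$H_A=\spn{B_A\cap Z_W}$. Every port of $A$ lies in $H_A$, since it belongs to
$B_A$ or has its support in $Z_W$. If $A$ calls $A'$, the only new port of
$B_{A'}$ is a port of $A$, so $H_{A'}\subseteq H_A$. Hence all of $Z_W$ lies in
$H_S=\spn{B_0\cap Z_W}$, and Theorem~\ref{thm} holds for this search as well.
\hfill$\square$
\end{remark}

\subsection{Algorithm Complexity}

For completeness we recover the running time stated in \cite{EF}, by essentially
the same count.

\begin{proposition}
Let $\Delta$ be the largest number of channels at an input, and let $\C\ge1$.
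The unicast algorithm takes $O(\C^5(|Y|+\Delta|X|))$ operations.
\end{proposition}
\begin{IEEEproof}
We store one basis and undo each exchange on return. By \eqref{eq:surplus}, in
iteration $K+1$ every block of $\T(U_X,U_Y)$ has size $K$ or $K+1$. A support
$L_B(e)$ involves only one block. It therefore contains at most $K+1$ inputs,
and finding them, or testing one output, costs $O(\C^3)$. There are
$|Y\setminus B_0|=|X\cap B_0|\le|X|$ outputs outside $B_0$, so $\Rel$ is called
at most $2|X|$ times. Hence $\Inp$ is called at most $|X|+2|X|(K+1)$ times, and
each such call makes at most $\Delta$ tests. Each of the $\C+1$ iterations thus
costs $O(|Y|+\C^4\Delta|X|)$. The final matchings cost $O(\C^3)$ for each of the
$\Lambda-1\le|X|$ blocks.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}

The forward step and the two rewiring functions of the unicast algorithm are
instances of one basis exchange. In a failed search, each port of a marked node
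outside the starting basis is expressed through older ports of marked nodes, and
this alone makes the marked cut tight. The resulting proof follows the pattern
of the Ford--Fulkerson argument for graphs, with a count of dimensions in place
of a count of edges.

\begin{thebibliography}{99}

\bibitem{FF} L.~R. Ford, Jr. and D.~R. Fulkerson, \emph{Flows in Networks}.
Princeton University Press, 1962.

\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi and D.~N.~C. Tse, ``Wireless
network information flow,'' \emph{Proc. Allerton Conference on Communication,
Control, and Computing}, 2007.

\bibitem{AF} A. Amaudruz and C. Fragouli, ``Combinatorial algorithms for
wireless information flow,'' \emph{Proc. ACM--SIAM Symposium on Discrete
Algorithms}, 2009.

\bibitem{EF} J. Ebrahimi and C. Fragouli, ``Combinatorial algorithms for
wireless information flow,'' arXiv:0909.4808, 2009.

\bibitem{YS} S.~M.~S. Tabatabaei Yazdi and S.~A. Savari, ``A combinatorial study
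of linear deterministic relay networks,'' arXiv:0904.2401, 2009.

\bibitem{GIZ} M.~X. Goemans, S. Iwata and R. Zenklusen, ``An algorithmic
framework for wireless information flow,'' \emph{Proc. Allerton Conference on
Communication, Control, and Computing}, 2009; see also ``A flow model based on
polylinking system,'' \emph{Math. Programming}, vol.~135, 2012.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and
Efficiency}. Springer, 2003.

\bibitem{FM} A. Frank and Z. Mikl\'os, ``Simple push-relabel algorithms for
matroids and submodular flows,'' \emph{Japan J. Indust. Appl. Math.}, vol.~29,
2012.

\bibitem{Link} A. Schrijver, ``Matroids and linking systems,'' \emph{J. Combin.
Theory Ser. B}, vol.~26, pp.~349--369, 1979.

\bibitem{Edm} J. Edmonds, ``Minimum partition of a matroid into independent
subsets,'' \emph{J. Res. Nat. Bur. Standards}, vol.~69B, pp.~67--72, 1965.

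\bibitem{SR} C. Shi and A. Ramamoorthy, ``Improved combinatorial algorithms for
wireless information flow,'' arXiv:1010.1331, 2010.

\end{thebibliography}
\end{document}
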